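\documentclass{article}

\usepackage{amsmath,amssymb,a4wide,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pt}{\widetilde p}

\title{First order denaturation in\\
self-avoiding Poland-Scheraga models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Richard and Guttmann proposed four self-avoiding Poland-Scheraga models of DNA
denaturation. They predicted a first order transition in two and three
dimensions from conjectured critical exponents and series estimates. We prove
this prediction on $\Z^d$, for every $d\ge2$, for the two models in which the
strands of a loop have equal length. No unproved hypothesis is used. The proof
rests on two new bounds for the number $p_n$ of self-avoiding polygons, with
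$\mu$ the connective constant: $\sum_{m\ge n}p_m\mu^{-m}=O(n^{-1+1/d})$ in
every dimension, and $\sum_n n^{1/2}p_n\mu^{-n}<\infty$ in the plane. For the
two models with unequal strands we show that a transition occurs at finite
temperature, and we bound its order.
\end{abstract}

\section{Introduction}

Heat breaks the bonds between the two strands of a DNA molecule. Single
stranded loops open along the helix and grow until the strands come apart.
Measured melting curves have abrupt steps, which suggests a first order phase
transition \cite{WB85}.

Poland and Scheraga \cite{PS66} (PS) described the molecule as a chain in which
bound paths alternate with open loops. If the number of loops of length $n$ is
an exponential times $n^{-c}$, the transition is of first order precisely when
$c>2$. In two and three dimensions, random loops and the rooted self-avoiding
loops of Fisher \cite{F66} both have $c<2$. Simulations \cite{CCG00} and polymer
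network arguments \cite{KMP00} later indicated that avoidance between different
parts of the molecule makes the transition discontinuous. Rigorous work on PS
models and their generalizations, such as \cite{GK17}, takes the loop exponent
as an input.

Richard and Guttmann \cite{RG04} observed that a PS chain is completely
self-avoiding if its paths are bridges, its loops are self-avoiding polygons,
and the paths are attached at extreme vertices of the loops. They defined four
such models. The attachment points are chosen by {\em unique} or by {\em
complete} marking, and one may or may not impose the {\em DNA constraint} that
the two strands of a loop have the same length. They predicted a first order
transition in $d=2$ and $d=3$. Their argument uses the conjectured value
$c=1+d\nu$, together with the conjectured or numerical value of the size
exponent $\nu$. The existence of a transition is inferred from series data. It
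is further assumed that the DNA constraint leaves the exponential growth
constant unchanged, and that a loop has a bounded number of markings on average.

Known estimates do not suffice to prove the prediction. Let $p_n$ count polygons
of length $n$ up to translation, and let $\mu$ be the connective constant. In
$d=2$, Madras \cite{M95} showed that $p_n\le Cn^{-1/2}\mu^n$, and Hammond
\cite{H18} obtained $p_n\le n^{-3/2+o(1)}\mu^n$ on a set of even $n$ of density
one. In $d=3$, a generating function bound of Madras \cite{M91} corresponds to
the exponent $1$. Hammond expected the exponent $2-1/d$ to be attainable in all
dimensions, and proved it for a variant in which an edge may be used three
times. The recent results of Lu \cite{L26} on $\Z^2$ bound $p_n$ from below. The
lace expansion \cite{HS92} applies for $d\ge5$. On the honeycomb lattice, a
recent preprint \cite{O26} obtains the predicted tail exponents of polygons, by
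methods that rely on the integrable weights of that lattice.

In this article we prove that {\em both models with DNA constraint have a first
order transition at finite temperature on $\Z^d$, for every $d\ge2$} (Theorem
\ref{thm:main}). To our knowledge, no model of \cite{RG04} built from the full
class of self-avoiding polygons was previously proved to do so in $d=2$, $3$ or
$4$. The main ingredients are the bounds
\begin{equation}
\sum_{m\ge n}p_m\mu^{-m}\le Cn^{-1+1/d}\quad(d\ge2),\qquad\qquad
\sum_n n^{1/2}p_n\mu^{-n}<\infty\quad(d=2).
\end{equation}
The first gives Hammond's expected exponent for ordinary polygons, with no loss
in the power. The second is a convergence statement at the exact borderline,
and it is what the planar model requires. For the models without DNA constraint
we establish the transition and a bound on its order (Theorem \ref{thm:free}).
We do not prove that these two models are of first order in $d=2,3,4$.

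Several ideas are borrowed. Joining polygons in many relative positions, counted
by projections, is due to Madras \cite{M95}. Hammond \cite{H18} summed over the
lengths of the joined polygons, and controlled the number of junctions by
passing from polygons to walks. The exchange of local patterns goes back to
Kesten \cite{K63}, and was used to obtain a factor $n^{-1/2}$ in \cite{DGHM16}.
Two steps are new. We encode a long string of polygons by two walks whose common
edges reveal all junctions, so that no local surgery is needed. In the plane, we
also insert smaller polygons into the junctions, at all scales.

Section \ref{sec:model} defines the models and recalls the criterion for a first
order transition. The polygon bounds are derived in Sections \ref{sec:tail} and
\ref{sec:plane}. Section \ref{sec:marked} treats markings and the DNA
constraint, and Section \ref{sec:trans} applies the results to the transition.
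We end with some open questions.

\section{Self-avoiding Poland-Scheraga models: general formalism}
\label{sec:model}

\subsection{Definition of the models}

We work on $\Z^d$, $d\ge2$, with unit vectors $e_1,\ldots,e_d$. The first
coordinate of a vertex is its {\em level}. The letter $C$ denotes constants that
depend only on $d$ and on the model, and whose value may change.

Let $c_n$ be the number of $n$-step self-avoiding walks from the origin. A {\em
polygon} $P$ is a cycle of the lattice without repeated vertices. We write $|P|$
for its length and also use $P$ for its vertex set. It is classical
\cite[Secs.~1.2, 3.2]{MS93} that
\begin{equation}\label{eq:mu}
\mu=\lim_{n\to\infty}c_n^{1/n}=\lim_{n\to\infty}p_{2n}^{1/(2n)}\ge d .
\end{equation}
The {\em weight} of $P$ is $\mu^{-|P|}$. Unless positions are specified, sums
over polygons run over translation classes. We put
\begin{equation}
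T(n)=\sum_{m\ge n}p_m\mu^{-m}.
\end{equation}

The following definitions are those of \cite[Sec.~4]{RG04}. A {\em path} is a
self-avoiding walk with at least one step, whose first vertex is its only vertex
of smallest level, and whose last vertex is its only vertex of largest level.
Thus a path is a possibly empty bridge followed by a step $e_1$. Let $V(x)$ be
the generating function of paths by length. The generating function of bridges
has radius of convergence $1/\mu$ and diverges there \cite{K63},
\cite[Sec.~3.1]{MS93}, so the same holds for $V(x)$.

A {\em marked loop} is a polygon with a vertex $a$ of smallest level, a vertex
$b\ne a$ of largest level, and a numbering of the two arcs from $a$ to $b$.
These arcs are the {\em strands}, and $n_1,n_2$ denote their lengths. Marked
loops are counted up to translation and have the weight of their polygon. {\em
Complete marking} admits all marked loops. {\em Unique marking} requires $a$ and
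$b$ to be the first and last vertex of the polygon in lexicographic order. In
both cases we may add the {\em DNA constraint} $n_1=n_2$. This gives four loop
classes. For a given class, let $\pt_n$ count its loops of length $n$, and let
\begin{equation}
U(x)=\sum_n\pt_{2n}\,x^n
\end{equation}
have radius of convergence $x_U$.

A {\em chain} is an alternating concatenation of paths and marked loops which
begins and ends with a path. Comparison of levels shows that consecutive
segments share only a marked vertex, and that all other pairs of segments are
disjoint. Each path step receives a Boltzmann factor $w\ge1$, where $w=1$ means
infinite temperature. The chain generating function is
\begin{equation}\label{eq:Z}
Z(x,w)=\frac{V(wx)}{1-U(x)V(wx)} .
\end{equation}
If $x_c(w)$ is its radius of convergence in $x$, the free energy is $f(w)=-\log
x_c(w)$, and the fraction of shared bonds is $\theta(w)=wf'(w)$. A transition is
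of {\em first order} if $\theta$ jumps.

\subsection{Order of the transition}

We recall the analysis of \cite[Sec.~2]{RG04} in the form needed here. Suppose
that
\begin{equation}\label{eq:cond}
x_U=\mu^{-2}\qquad\mbox{and}\qquad U(x_U)V(x_U)<1 .
\end{equation}
Since $V(x)$ increases to infinity as $x\uparrow1/\mu$, there is a unique
$w_c\in(1,\mu)$ with $U(x_U)V(w_cx_U)=1$. For $w\le w_c$, the denominator in
(\ref{eq:Z}) has no zero in $|x|<x_U$, and $Z$ dominates $UV^2$ coefficientwise.
Hence $x_c(w)=x_U$.

For $w>w_c$, the radius $x_c(w)<x_U$ is the unique positive root of
$U(x)V(wx)=1$. It is analytic in $w$ and tends to $x_U$ as $w\downarrow w_c$.
Implicit differentiation gives
\begin{equation}
\theta(w)=w\left(w+\frac{U'(x_c)\,V(wx_c)}{U(x_c)\,V'(wx_c)}\right)^{-1}.
\end{equation}
As $w_cx_U<1/\mu$, the factors $U$, $V$ and $V'$ have finite positive limits for
$w\downarrow w_c$. This yields the following criterion.

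\begin{prop}[\cite{RG04}]\label{prop:crit}
Assume (\ref{eq:cond}). There is $w_c\in(1,\mu)$ such that $f(w)=2\log\mu$ for
$1\le w\le w_c$, while $f$ is analytic and strictly increasing for $w>w_c$. The
transition at $w_c$ is of first order if and only if $\sum_n
n\,\pt_n\mu^{-n}<\infty$. \qed
\end{prop}

\section{Polygons in arbitrary dimension}\label{sec:tail}

\subsection{Strings of polygons}

A {\em string} consists of pairwise disjoint polygons $P_1,\ldots,P_m$, $m\ge2$,
and lattice edges $\{b_i,a_{i+1}\}$ with $b_i\in P_i$ and $a_{i+1}\in P_{i+1}$
for $1\le i<m$. We require $a_i\ne b_i$ for $1<i<m$. Strings are counted up to
translation. The {\em length} of the string is $\sum_i|P_i|+2(m-1)$. The length
of an ordered pair of walks is the sum of their lengths. In both cases an object
of length $N$ has weight $\mu^{-N}$.

Given a string, choose $a_1\in P_1\setminus\{b_1\}$ and $b_m\in
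P_m\setminus\{a_m\}$, and move $a_1$ to the origin. Each $P_i$ consists of two
arcs from $a_i$ to $b_i$. Assign one arc to each of two walks, and let both walks
use all connecting edges. Each walk is self-avoiding, and the pair has the same
length as the string.

The pair determines the string. The connecting edges are the edges used by both
walks, the remaining edges form the polygons, and their order is read off along
either walk. So strings inject into pairs of self-avoiding walks from the
origin, with the same weight. By (\ref{eq:mu}), all such pairs of length at most
$N$ have total weight at most
\[
\Big(\sum_{n\le N}c_n\mu^{-n}\Big)^2=e^{o(N)} .
\]
We obtain an analogue of Kesten's inequality for irreducible bridges \cite{K63}.

\begin{lemma}\label{lem:string}
Let $K,\eta,\lambda>0$. Suppose that, for every $m\ge2$, the strings of length
at most $Km$ have total weight at least $\eta\lambda^m$. Then $\lambda\le1$. The
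same holds for pairs of self-avoiding walks from the origin. \qed
\end{lemma}

\subsection{A tail bound}

We now build many strings out of long polygons. Write $\prec$ for the
lexicographic order on $\Z^d$, to which $\max$ and $\min$ refer in this
subsection. This order is translation invariant, and $e_j\succ0$ for every $j$.

Fix an even $n\ge4$ and put $q=n/2-1$. Let $\mathcal F$ be a finite set of
translation classes of polygons of length at least $n$, with total weight $S>0$.
Position each $P\in\mathcal F$ so that its $(|P|/2)$-th vertex in this order is
the origin. Then $P$ has at least $q$ vertices $\prec0$ and at least $q$ vertices
$\succ0$.

For $P,P'\in\mathcal F$, let $D=P-P'=\{p-p':p\in P,\ p'\in P'\}$. This is the set
of all $s$ for which $P'+s$ meets $P$. Put
\[
\tau=\max\{\max P,\,-\min P'\},\qquad D^+=\{s\in D:s\succ\tau\}.
\]
If $\tau=\max P$, then $D^+$ contains $\tau-p'$ for every vertex $p'\prec0$ of
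$P'$. Otherwise it contains $\tau+p$ for every vertex $p\succ0$ of $P$. In both
cases $|D^+|\ge q$.

Let $\pi_j$ be the projection along $e_j$. The Loomis-Whitney inequality
\cite{LW49} states that $|X|^{d-1}\le\prod_j|\pi_jX|$ for finite $X\subset\Z^d$.
Together with the inequality between arithmetic and geometric means, it gives
\[
\sum_{j=1}^d|\pi_jD^+|\ge d\,q^{1-1/d}.
\]
On each line parallel to $e_j$ that meets $D^+$, take the last point $s$ of
$D^+$. Since $s+e_j\succ\tau$, we have $s+e_j\notin D$. Thus $P'+s+e_j$ is
disjoint from $P$. Since $s\in D$, it contains $b+e_j$ for some $b\in P$. Fix one
such $b$, and call the translation $s+e_j$, together with the edge
$\{b,b+e_j\}$, a {\em join} of $P'$ to $P$. Different pairs $(s,j)$ give
different joins, so there are at least $d\,q^{1-1/d}$ joins.

Choose $P_1,\ldots,P_m\in\mathcal F$ and, for each $i<m$, a join $(s_i,j_i)$ of
$P_{i+1}$ to $P_i$. Put $t_1=0$ and $t_{i+1}=t_i+s_i+e_{j_i}$, and let $\widehat
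P_i=P_i+t_i$. Let $\{b_i,a_{i+1}\}$ be the translated connecting edge, so that
$a_{i+1}=b_i+e_{j_i}$. The inequalities $s_i\succ\max P_i\succ0$ and
$s_i\succ-\min P_{i+1}$ give $t_i\prec t_{i+1}$ and
\begin{equation}\label{eq:order}
\max\widehat P_i+e_{j_i}\prec t_{i+1},\qquad
t_i\prec\min\widehat P_{i+1}-e_{j_i}.
\end{equation}
For $l\ge i+2$ it follows that $\max\widehat P_i\prec t_{i+1}\preceq
t_{l-1}\prec\min\widehat P_l$. Consecutive polygons are disjoint by construction,
so all polygons are disjoint. It also follows from (\ref{eq:order}) that
$a_i\prec t_i\prec b_i$ for $1<i<m$. We have therefore built a string, and the
string determines all choices made.

These strings have length $O(m)$, because $\mathcal F$ is finite. Their total
weight is at least $S^m(d\,q^{1-1/d}\mu^{-2})^{m-1}$. Lemma \ref{lem:string} gives
$S\,d\,q^{1-1/d}\le\mu^2$. Letting $\mathcal F$ exhaust the polygons of length at
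least $n$ proves the following theorem.

\begin{theorem}\label{thm:tail}
For every $d\ge2$ and every even $n\ge4$, we have
\[
T(n)\le\frac{\mu^2}{d}\Big(\frac n2-1\Big)^{-1+1/d}. \tag*{\qed}
\]
\end{theorem}

\noindent{\bf Remark.} Let $g(n)\to\infty$ arbitrarily slowly. Markov's
inequality on dyadic intervals gives $p_n\le g(n)\,n^{-2+1/d}\mu^n$ outside a set
of density zero. This sharpens \cite[Thm.~1.3]{H18} in $d=2$. For $d\ge3$ it
gives, for ordinary polygons, the bound that \cite[Thm.~1.5]{H18} gives for the
variant model.

\section{Polygons in two dimensions}\label{sec:plane}

We shall need the convergence of $\sum_n n^{1/2}p_n\mu^{-n}$. Theorem
\ref{thm:tail} implies it for $d\ge3$, but allows a logarithmic divergence for
$d=2$. To exclude this, we replace the connecting edges of a string by strings of
smaller polygons. A polygon inserted into a junction creates two new junctions.
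This leads to a quadratic recursion for the weight of a junction, which would
contradict Lemma \ref{lem:string} if the series diverged.

Throughout this section $d=2$. For vectors, $|\cdot|$ is the Euclidean norm, to
which distances and diameters refer.

\subsection{Links}

Fix the constants
\[
\delta=\frac1{40},\qquad\Lambda=360,\qquad M=2^{17},\qquad
\kappa=\frac{\delta}{10\Lambda},
\]
and an integer $0\le i_0\le16$. Put $r_0=1$ and $r_k=2^{i_0}M^k$ for $k\ge1$, so
that $r_{k-1}\le r_k/M$. For $k\ge1$, a polygon is of {\em class} $k$ if
$r_k\le\diam P<2r_k$. Let $S_k$ be the total weight of class $k$, which is a
finite sum.

The {\em width} of $P$ in the direction of a unit vector $u$ is $\max_{p,p'\in
P}(p-p')\cdot u$. A polygon of class $k$ has width at least $r_k/2$ in direction
$u$, or else its rotation by a right angle does. Hence, for every $u$,
\begin{equation}\label{eq:half}
\mbox{the polygons of class $k$ and width $\ge r_k/2$ in direction $u$ have
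weight $\ge S_k/2$.}
\end{equation}

Let $A$ and $B$ be polygons in given positions. We define {\em links} from $A$ to
$B$ recursively.
\begin{itemize}
\item A link of {\em rank} $0$ exists only if $A$ and $B$ are disjoint. It is a
lattice edge joining $A$ to $B$.
\item A link of rank $k\ge1$ exists only if $\dist(A,B)\ge r_k/4$. It consists of
a positioned polygon $P$ of class $k$, a link $L$ of rank less than $k$ from $A$
to $P$, and a link $L'$ of rank less than $k$ from $P$ to $B$.
\end{itemize}
The weight of a link is the product of the weights of its polygons and of a
factor $\mu^{-2}$ for each connecting edge. The polygons $A$ and $B$ are not
included. The vertex set of a link consists of its polygons and the end points of
its connecting edges. It meets both $A$ and $B$.

By induction, a link of rank $k$ has diameter at most $3r_k$, because
$2r_k+6r_{k-1}\le3r_k$. Also by induction, $A$, the link and $B$ form a string.
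Indeed, $(A,L,P)$ and $(P,L',B)$ are strings. The set $A\cup L$ lies within
distance $3r_{k-1}$ of $A$, and $L'\cup B$ lies within distance $3r_{k-1}$ of $B$.
These two sets are disjoint, since $6r_{k-1}<r_k/4$. In particular, $L$ and $L'$
reach $P$ at different vertices.

The polygon $P$ is the only one of class $k$ in the link, and the others have
lower class. So the sequence of polygons and edges of a link determines its rank
and its recursive decomposition.

For $k\ge0$, consider a pair $A,B$ with
\begin{equation}\label{eq:ready}
\Lambda r_k\le\dist(A,B)\le2\Lambda r_k .
\end{equation}
Sum the weights of all links of rank $k$ from $A$ to $B+s$, over all $s\in\Z^2$
with $|s|\le2\Lambda r_k$. This is a finite sum. Let $W_k$ be its infimum over all
pairs satisfying (\ref{eq:ready}), and define
\begin{equation}
J_k=\sum_{j=0}^k\frac{W_j}{r_j}.
\end{equation}
We have $J_0=W_0\ge\mu^{-2}$. To see this, take closest vertices of $A$ and $B$.
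Move $B$ by unit steps, so that its vertex approaches that of $A$ along a
shortest lattice path, and stop just before $B$ first meets $A$. The displacement
has norm at most $\dist(A,B)$, and a link of rank $0$ is available.

\subsection{Counting relative positions}

Fix $k\ge1$ and write $r=r_k$. Let $A$ and $B$ be polygons with a common vertex,
at least one of them of class $k$. Suppose that
\begin{equation}\label{eq:escape}
\dist(A,B+t)\ge\delta r\quad\mbox{for some $t\in\Z^2$ with $|t|\le2\delta r$}.
\end{equation}
We count links from $A$ to nearby translates of $B$.

The set $D=A-B$ is connected in the lattice, contains $0$, and has diameter at
least $r$. It therefore meets the square $\Gamma_l=\{s\in\Z^2:\|s\|_\infty=l\}$ for
every integer $1\le l\le r/3$. The function
\[
\phi(s)=\dist(A,B+s)=\dist(s,D)
\]
is $1$-Lipschitz. Let $l_0=\|t\|_\infty$, and let $l$ be an integer with $l_0\le
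l\le l_0+\delta r/2$. Then $1\le l\le5\delta r/2<r/3$, so $\phi$ has a zero on
$\Gamma_l$. The square $\Gamma_l$ also contains a point at distance $l-l_0$ from
$t$, and there $\phi\ge\delta r/2$.

Fix $j<k$. The choice of $M$ gives $2\Lambda r_j\le\delta r/4$. Going around the
lattice cycle $\Gamma_l$, we find $s_l\in\Gamma_l$ with $\Lambda
r_j\le\phi(s_l)\le2\Lambda r_j$. So the pair $A,B+s_l$ satisfies (\ref{eq:ready})
with index $j$. The links of rank $j$ from $A$ to $B+s$, summed over the disc
$|s-s_l|\le2\Lambda r_j$, thus have weight at least $W_j$.

Now let $l$ run from $l_0$ through the above range in steps of $5\Lambda r_j$.
This gives at least $\delta r/(10\Lambda r_j)=\kappa r/r_j$ discs. They are
pairwise disjoint, and they lie in $|s|\le4\delta r$ because
$5\sqrt2/2+1/4<4$. Summation over $j<k$ gives the following estimate.

\begin{lemma}\label{lem:dock}
Let $A$ and $B$ be polygons with a common vertex, at least one of them of class
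$k$, and let (\ref{eq:escape}) hold with $r=r_k$. Then the links of rank less than
$k$ from $A$ to $B+s$, summed over $|s|\le4\delta r_k$, have total weight at least
$\kappa r_kJ_{k-1}$. \qed
\end{lemma}

\subsection{Inserting a polygon}

We derive a lower bound for $W_k$, again with $k\ge1$ and $r=r_k$. Let $A,B$
satisfy (\ref{eq:ready}), and put $\rho=\dist(A,B)$. After a common translation,
this distance is attained at $0\in A$ and $v\in B$. Let $u=v/\rho$ and $B_0=B-v$,
so that $0\in A\cap B_0$.

For $z\in\Z^2$ with $|z|\le3r$ we have
\begin{equation}\label{eq:shift}
|z-v|=\sqrt{\rho^2-2\rho\,z\cdot u+|z|^2}\le\rho-z\cdot u+\frac{|z|^2}{2\rho}
\le\rho-z\cdot u+\frac{\delta r}2,
\end{equation}
since $9/(2\Lambda)=\delta/2$. As $B_0+z=B+(z-v)$, this implies
\begin{equation}\label{eq:gap}
\dist(A,B_0+z)\ge z\cdot u-\frac{\delta r}{2}\qquad(|z|\le3r).
\end{equation}

Take a polygon $P$ of class $k$ with width at least $r/2$ in direction $u$.
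Position it, by a fixed rule, so that a vertex minimizing $p\cdot u$ is at the
origin. Let $b$ be a vertex maximizing $p\cdot u$. Then $b\cdot u\ge r/2$, and
every $p\in P$ satisfies
\[
p\cdot u\ge0,\qquad(b-p)\cdot u\ge0,\qquad|p|<2r,\qquad|b-p|<2r .
\]
Choose $t\in\Z^2$ within distance $1$ of $\frac74\delta ru$. Then $|t|\le2\delta r$
and $t\cdot u\ge\frac32\delta r$. For each $p\in P$, apply (\ref{eq:gap}) with
$z=p+t$ and with $z=b-p+t$. Using $0\in B_0$ in the first case and $0\in A$ in
the second, we get
\[
\dist(A,p+t)\ge\delta r,\qquad\dist(p,B_0+b+t)\ge\delta r .
\]
So Lemma \ref{lem:dock} applies to the pair $A,P$, which share the origin, and to
the pair $P,B_0+b$, which share $b$.

Choose a link $L$ from $A$ to $P+s$ and a link $L'$ from $P$ to $B_0+b+s'$, both
of rank less than $k$, with $|s|,|s'|\le4\delta r=r/10$. Put $z=b+s+s'$. Then
$|z|\le3r$ and $z\cdot u\ge3r/10$. By (\ref{eq:gap}) and (\ref{eq:shift}),
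\[
\dist(A,B_0+z)\ge r/4,\qquad|z-v|\le\rho\le2\Lambda r .
\]
Hence $L$, $P+s$ and $L'+s$ form a link of rank $k$ from $A$ to $B+(z-v)$, and
this link is counted in the sum defining $W_k$. The link and $z$ determine $P$,
$s$, $s'$, $L$ and $L'$. With (\ref{eq:half}) and Lemma \ref{lem:dock} we conclude
that $W_k\ge\frac12S_k(\kappa r_kJ_{k-1})^2$. In terms of
\[
y_k=\tfrac12\kappa r_kS_k,
\]
this is the recursion
\begin{equation}\label{eq:rec}
J_k\ge J_{k-1}+\kappa y_kJ_{k-1}^2 .
\end{equation}

\subsection{Summation over scales}

An inequality in the opposite direction comes from Lemma \ref{lem:string}. Take
polygons $P_1,\ldots,P_m$ of class $k$, each of width at least $r/2$ in direction
$e_1$, and position them one after another as follows. First put a vertex of
smallest level of $P_{i+1}$ on a vertex of largest level of $P_i$, by a fixed
rule. Then (\ref{eq:escape}) holds with $t=\lceil\delta r\rceil e_1$. Next
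translate $P_{i+1}$ by a vector of norm at most $r/10$, and choose a link $L_i$ of
rank less than $k$ from $P_i$ to $P_{i+1}$. By (\ref{eq:half}) and Lemma
\ref{lem:dock}, all these choices have total weight at least
\[
(S_k/2)^m(\kappa r_kJ_{k-1})^{m-1}.
\]

We check that they give strings. Let the levels of $P_i$ span
$[\alpha_i,\beta_i]$, with midpoint $\gamma_i$. From
$|\alpha_{i+1}-\beta_i|\le r/10$ and $\beta_i-\alpha_i\ge r/2$ we get
\[
\beta_i\le\gamma_{i+1}-\frac{3r}{20},\qquad
\alpha_{i+1}\ge\gamma_i+\frac{3r}{20}.
\]
So the $\gamma_i$ increase, and the levels of $P_i$ lie strictly between
$\gamma_{i-1}$ and $\gamma_{i+1}$, where these are defined. The link $L_i$ meets
$P_i$ and $P_{i+1}$, and has diameter at most $3r_{k-1}<3r/20$. Its levels
therefore lie strictly between $\gamma_i$ and $\gamma_{i+1}$.

It follows that non-consecutive $P_i$ are disjoint, that different links are
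disjoint, and that $L_i$ avoids every $P_l$ with $l\ne i,i+1$. Each
$(P_i,L_i,P_{i+1})$ is a string, so the whole configuration is a string. It
determines all choices, since the $P_i$ are its only polygons of class $k$. For
fixed $k$ its length is $O(m)$. Lemma \ref{lem:string} now gives
\begin{equation}\label{eq:top}
y_kJ_{k-1}\le1 .
\end{equation}

Combining (\ref{eq:rec}) and (\ref{eq:top}), we find
\[
\frac1{J_{k-1}}-\frac1{J_k}\ge\frac{\kappa y_k}{1+\kappa y_kJ_{k-1}}
\ge\frac{\kappa y_k}2 .
\]
The left side telescopes, so $\sum_ky_k\le2/(\kappa J_0)\le2\mu^2/\kappa$. Thus
$\sum_kr_kS_k<\infty$ for each of the $17$ choices of $i_0$. Together, these
choices cover all polygons of diameter at least $M$, and only finitely many
translation classes remain. Finally, a planar polygon satisfies $|P|\le(1+\diam
P)^2$. We arrive at the following result.

\begin{theorem}\label{thm:plane}
On $\Z^2$ we have $\sum_P(\diam P)\,\mu^{-|P|}<\infty$. In particular,
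$\sum_nn^{1/2}p_n\mu^{-n}<\infty$. \qed
\end{theorem}

\section{Marked loops}\label{sec:marked}

We return to general $d\ge2$.

\subsection{Number of markings and growth constant}

Consider a marked loop of length $n$. At each of $a$ and $b$, at least one edge of
the polygon is perpendicular to $e_1$. We can choose such an edge at $a$ and a
different one at $b$. This is automatic if the levels of $a$ and $b$ differ.
Otherwise the whole polygon has constant level, and both edges at $b$ qualify.

Replace the edge at $a$ by a three-step detour in direction $-e_1$, and the edge
at $b$ by a three-step detour in direction $e_1$. The new polygon has length
$n+4$. It has exactly two vertices of smallest level and two of largest level, so
it determines the old polygon and the two edges. There remain two choices for
$a$, two for $b$, and two numberings of the strands. Hence $\pt_n\le8p_{n+4}$ for
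all four classes. Without DNA constraint we also have $\pt_n\ge2p_n$.

Next we construct many loops in the smallest class, which is unique marking with
DNA constraint. Let $P$ be a polygon of length $n$, with lexicographically first
vertex $a$ and last vertex $b$. Both neighbors of $b$ on $P$ have the form
$b-e_j$. Take the larger of the two indices $j$, so that $j\ge2$. Let $l$ be the
length of the arc from $a$ to $b$ that ends with the edge $\{b-e_j,b\}$. Some
value of $(j,l)$ is shared by at least $p_n/(dn)$ polygons.

Take two of these, $P$ and $P'$, each with last vertex at the origin, and with
first vertices $a$ and $a'$. Let $R(v)=e_1-e_j-v$. Then $P$ has levels at most
$0$, and $R(P')$ has levels at least $1$. In their union, replace the edges
$\{-e_j,0\}$ and $\{e_1-e_j,e_1\}$ by $\{0,e_1\}$ and $\{-e_j,e_1-e_j\}$. We obtain
a polygon of length $2n$. Its first vertex is $a$, and its last vertex is $R(a')$,
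because $R$ reverses the lexicographic order.

One arc between these vertices follows $P$ for $l-1$ steps to $-e_j$, takes one
step to $R(0)$, and follows $R(P')$ for $n-l$ steps. It has length $n$, so the DNA
constraint holds. The pair $P,P'$ is recovered by cutting between the two levels
that split the vertices into equal halves. Therefore $\pt_{2n}\ge(p_n/(dn))^2$ for
even $n$. In view of (\ref{eq:mu}), we have shown the following.

\begin{prop}\label{prop:mark}
All four loop classes satisfy $\pt_n\le8p_{n+4}$ and $x_U=\mu^{-2}$. The two
classes without DNA constraint also satisfy $\pt_n\ge2p_n$. \qed
\end{prop}

\subsection{The cost of the DNA constraint}

We use Kesten's pattern theorem \cite{K63} in the form of
\cite[Thm.~7.2.3(a)]{MS93}. Let $Q=\{0,1,2,3\}^d$, and let $\xi$ be a
self-avoiding walk in $Q$ between two corners of $Q$. Call $v\in\Z^d$ an {\em
occurrence} in a walk if $\xi+v$ is a subwalk and the walk has no further vertex
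in $Q+v$. The theorem provides $\alpha,\varepsilon>0$ such that, for large $N$, at
most $\mu^Ne^{-\varepsilon N}$ of the $N$-step self-avoiding walks from the origin
have fewer than $\alpha N$ occurrences. We apply it to the first of the two walks
\[
\xi=(0,\,e_1,\,2e_1,\,3e_1),\qquad
\xi'=(0,\,e_1,\,e_1+e_2,\,2e_1+e_2,\,2e_1,\,3e_1).
\]

Consider loops with complete marking, positioned with $a=0$. Call $v$ a {\em slot}
of a loop if the loop contains $\xi+v$ or $\xi'+v$, in either direction, and has
no further vertex in $Q+v$. Deleting the first edge of the second strand turns a
loop of length $m$ into an $(m-1)$-step walk from the origin. Each walk arises
from at most $m$ marked loops, and each occurrence in the walk is a slot of the
loop.

Consequently there are $\alpha',\varepsilon'>0$ with the following property. Apart
from a set of total weight at most $Ce^{-\varepsilon'n}$, every loop of length at
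least $n$ has at least $\alpha'n$ slots in one of the $4^d$ cosets of $4\Z^d$.

Fix a coset, and from now on consider only slots in it. Their cubes are disjoint.
Exchanging $\xi$ and $\xi'$ in a slot $v$ gives a polygon with the same slots. The
exchange affects only the two middle levels of $Q+v$. The loop has vertices at
lower and at higher levels, so no marked vertex is involved. The result is again
a marked loop, in which the length of one strand has changed by $2$. Which strand
this is does not depend on the state of the other slots.

The exchanges partition the marked loops into families. A family with $N$ slots
has $2^N$ members. Normalize the weights within such a family, and let $X_i$ be
the indicator that slot $i$ contains $\xi'$. The $X_i$ are independent Bernoulli
variables with parameter $1/(1+\mu^2)$. Each of the functions $F=n_1-n_2$ and
$F=n_1+n_2$ has the form
\[
F=F_0+2\sum_{i=1}^N\pm X_i ,
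\]
where $F_0$ and the signs are fixed within the family. At least $N/2$ of the signs
agree. Condition on the other variables, and use the standard bound on the
largest binomial probability. This shows that $F$ takes any given value with
probability at most $CN^{-1/2}$.

A loop of length $m$ has at most $m/6$ slots containing $\xi'$. So if a family has
a member of length at least $n$, all its members have length at least $2n/3$. By
Proposition \ref{prop:mark}, the marked loops of length at least $2n/3$ have total
weight at most $8\mu^4T(2n/3)$. Summing over the families with $N\ge\alpha'n$, and
then over the cosets, we obtain the following bound.

\begin{prop}\label{prop:anti}
Let $F$ be $n_1-n_2$ or $n_1+n_2$. For all integers $n\ge1$ and $h$, the marked
loops of length at least $n$ with $F=h$ have total weight at most
\[
Cn^{-1/2}\,T(2n/3)+Ce^{-\varepsilon'n},
\]
where $C$ and $\varepsilon'>0$ depend only on $d$. \qed
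\end{prop}

\noindent{\bf Remark.} Take $F=n_1+n_2$ and $h=n$. With Theorem \ref{thm:tail},
this gives $p_n\le Cn^{-3/2+1/d}\mu^n$ for every $n$. In $d=2$, Theorem
\ref{thm:plane} gives $n^{1/2}T(n)\to0$, and hence $p_n=o(n^{-1}\mu^n)$. This
improves the bound of Madras \cite{M95} at all large lengths, with no exceptional
set.

\section{The denaturation transition}\label{sec:trans}

\subsection{Existence of a transition}

Proposition \ref{prop:mark} gives the first half of (\ref{eq:cond}). To verify the
second half, we add one object to the loop class. It is the figure of eight whose
strands have the steps $e_1,e_2,e_1,e_2$ and $e_2,e_1,e_2,e_1$. These strands have
no common edge, and their levels lie between those of their common end points.
They meet halfway, so the object is not a marked loop.

Concatenate $m$ blocks, each consisting of a path followed by a marked loop or by
the figure of eight. For $i=1,2$, follow all paths and all $i$-th strands. This
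defines two self-avoiding walks. Their common edges are exactly the path edges,
and every path is non-empty, so the two walks determine the blocks.

In the weight of this pair of walks, a path of length $l$ contributes
$\mu^{-2l}=x_U^l$. A loop of length $2n$ contributes $x_U^n$, and the figure of
eight contributes $x_U^4$. Apply Lemma \ref{lem:string} with finite sets of paths
and loops, and then let these sets increase. We get
\begin{equation}
V(x_U)\big(U(x_U)+x_U^4\big)\le1 .
\end{equation}
Since $V(x_U)>0$, this gives the strict inequality required.

\begin{prop}\label{prop:exist}
For every $d\ge2$, all four models satisfy (\ref{eq:cond}). Each has a phase
transition at some $w_c\in(1,\mu)$. \qed
\end{prop}

\subsection{Models with DNA constraint}

Let the loop class have unique or complete marking, with DNA constraint. Apply
Proposition \ref{prop:anti} with $F=n_1-n_2$ and $h=0$. Exchanging the order of
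summation twice, we find
\begin{equation}
\sum_m m\,\pt_m\mu^{-m}=\sum_{n\ge1}\sum_{m\ge n}\pt_m\mu^{-m}
\le C+C\sum_{n\ge1}n^{-1/2}\,T(2n/3)
\le C+C\sum_m m^{1/2}p_m\mu^{-m}.
\end{equation}
For $d\ge3$, Theorem \ref{thm:tail} gives $n^{-1/2}T(2n/3)\le Cn^{-7/6}$, which is
summable. For $d=2$, the last series converges by Theorem \ref{thm:plane}.
Propositions \ref{prop:crit} and \ref{prop:exist} now yield our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$. The self-avoiding PS model on $\Z^d$ with DNA constraint, and with
unique or complete marking, has a first order phase transition at finite
temperature. That is, there is $w_c\in(1,\mu)$ such that
\[
\theta(w)=0\quad(1\le w<w_c),\qquad\qquad\lim_{w\downarrow w_c}\theta(w)>0 .
\]
Moreover, $\sum_{m\ge n}\pt_m\mu^{-m}\le Cn^{-3/2+1/d}$. \qed
\end{theorem}

\noindent{\bf Remark.} The existence of a loop exponent is not assumed. If it
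exists, the tail bound gives $c\ge5/2-1/d$, so that $c\ge13/6$ in three
dimensions. The transition remains of first order if $U(x)$ is multiplied by a
cooperativity parameter $\sigma\in(0,1]$, or if only straight paths are allowed.
Both changes preserve (\ref{eq:cond}) and the divergence of $V$ at its radius of
convergence, and they affect only the location of $w_c$ and the size of the jump.

\medskip

\noindent{\bf Remark.} Some mismatch between the strands can be tolerated. The
preceding arguments give (\ref{eq:cond}) for every loop class between the smallest
and the largest of our four. Since Proposition \ref{prop:anti} is uniform in $h$,
the transition is of first order if the constraint is relaxed to a fixed bound on
$|n_1-n_2|$. For $d\ge3$ one may allow $|n_1-n_2|\le(n_1+n_2)^\gamma$ with
$0\le\gamma<1/2-1/d$. Indeed, the lengths in $[n,2n)$ then contribute
$O(n^{\gamma-1/2+1/d})$ to $\sum_m m\,\pt_m\mu^{-m}$, and this is summable over
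dyadic $n$.

\subsection{Models without DNA constraint}

Here $2p_n\le\pt_n\le8p_{n+4}$ for both markings. So the criterion of Proposition
\ref{prop:crit} is the convergence of $\sum_nnp_n\mu^{-n}$ in both cases.

To bound the order, let $w>w_c$ be close to $w_c$, and put
$\epsilon=f(w)-f(w_c)$. Then $x_c=x_Ue^{-\epsilon}$. Theorem \ref{thm:tail} gives
\[
U(x_U)-U(x_c)\le\sum_n\pt_{2n}x_U^n\min(1,n\epsilon)
\le\epsilon\sum_{l=1}^{\lceil1/\epsilon\rceil}\sum_{n\ge l}\pt_{2n}x_U^n
\le C\epsilon^{1-1/d}.
\]
Since $V'\ge1$, it follows that
\[
wx_c-w_cx_U\le V(wx_c)-V(w_cx_U)=\frac1{U(x_c)}-\frac1{U(x_U)}
\le C\epsilon^{1-1/d}.
\]
Hence $w-w_c\le C\epsilon^{1-1/d}$, and we have the following statement.

\begin{theorem}\label{thm:free}
Let $d\ge2$. The self-avoiding PS model without DNA constraint, with unique or
complete marking, has a phase transition at some $w_c\in(1,\mu)$. For $w>w_c$
close to $w_c$,
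\[
f(w)-f(w_c)\ge C^{-1}(w-w_c)^{d/(d-1)} .
\]
For either marking, the transition is of first order if and only if
$\sum_nnp_n\mu^{-n}<\infty$. \qed
\end{theorem}

\noindent{\bf Remark.} The last series is a constant multiple of the critical
two-point function of the self-avoiding walk between neighboring vertices. This
is finite for $d\ge5$ by \cite{HS92}. To our knowledge, its finiteness on $\Z^d$ is
open for $d=2,3,4$.

\section{Conclusion}

The self-avoiding PS models of Richard and Guttmann with strands of equal length
denature through a first order transition in every dimension $d\ge2$. The proof
needs no scaling hypothesis and no numerical input. Two effects combine. Long
polygons are rare because they can be joined in many ways, and equal strand
lengths cost a further factor $n^{-1/2}$. In three dimensions this is more than
enough. In two dimensions the sum of the two exponents is exactly borderline, and
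the insertion of polygons at all scales decides the matter.

The other assumptions made in \cite{RG04} about these models are also settled.
All four have a transition at finite temperature, the DNA constraint preserves
the radius of convergence, and $\pt_n\le8p_{n+4}$ limits the effect of complete
marking.

Several questions remain. Without DNA constraint, a first order transition in
$d=2,3,4$ is equivalent to the finiteness of the critical two-point function at
neighboring vertices, which our bounds do not reach. Unknotted loops in $d=3$
have a smaller growth constant, so Lemma \ref{lem:string} does not control them at
their own critical point. Finally, the chains considered here are ordered along a
coordinate axis. The order of the transition for two mutually avoiding walks with
no preferred direction \cite{CCG00,KMP00} is not addressed by our argument.

\end{document}
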